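\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\mathrm{Re}}
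\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}
\newcommand{\veps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}

\begin{document}

\title[Poisson Formulae on $\GL_1$ and Automorphy]
{Poisson Summation Formulae on $\GL_1$, Automorphy, and Langlands Functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. Jiang and Z. Luo attach to an irreducible admissible representation $\pi$ of $\GL_n(\BA)$ a Schwartz space and a Fourier operator on the ideles, and prove a Poisson summation formula when $\pi$ is cuspidal. We prove this formula, with explicit boundary terms, for every automorphic $\pi$ and for the Rankin--Selberg product of any two automorphic representations (Theorem \ref{thm:PSF}). We also prove the converse: $\pi$ is automorphic if and only if the formula holds for its twists on test functions with support conditions at two distinct places (Theorem \ref{thm:conv}). It follows that the refined $(\sigma,\rho)$-Poisson summation conjecture of Jiang and Luo implies Langlands functoriality to $\GL_n$, with the correct local component at every place. For the class of products of general linear groups the two conjectures are equivalent (Theorem \ref{thm:func}). Finally, without using global functoriality, we prove the refined conjecture for the tensor product representation of $\GL_n\times\GL_m$, and for the standard representation and all cuspidal representations of split symplectic and orthogonal groups (Theorem \ref{thm:cases}).
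\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-I}

Fix a number field $k$, with adele ring $\BA$. In the thesis of J. Tate (\cite{T50}), the functional equation of a Hecke $L$-function comes from the Poisson summation formula for $k\subset\BA$, and its poles come from the terms at $0$. R. Godement and H. Jacquet (\cite{GJ72}) carried the method over to $\GL_n$. A. Braverman and D. Kazhdan (\cite{BK00}) conjectured a summation formula on $G(\BA)$ that would play the same role for any reductive group $G$ and any representation $\rho$ of its dual group.

D. Jiang and Z. Luo (\cite{JL}) proposed to work on $\GL_1$ in all cases. To an irreducible admissible representation $\pi=\otimes_\nu\pi_\nu$ of $\GL_n(\BA)$ and a non-trivial character $\psi$ of $k\bs\BA$, they attach a space $\CS_\pi(\BA^\times)$ of functions on $\BA^\times$, a Fourier operator $\CF_{\pi,\psi}\colon\CS_\pi(\BA^\times)\to\CS_{\wt\pi}(\BA^\times)$, and the theta functions
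\[
\Theta_\pi(x,\phi)=\sum_{\alpha\in k^\times}\phi(\alpha x).
\]
We write $\Pi_\BA(n)$ for the set of those $\pi$ whose Satake parameters have absolute values between $q_\nu^{-\kappa}$ and $q_\nu^{\kappa}$, for some $\kappa$ independent of $\nu$. This set contains the automorphic representations (\cite[Proposition 5.5]{JL}). The main theorem of \cite{JL} (Theorem 4.7 there) is that
\begin{equation}\label{eq:PSF0}
\Theta_\pi(x,\phi)=\Theta_{\wt\pi}(x^{-1},\CF_{\pi,\psi}(\phi)),\qquad x\in\BA^\times,
\end{equation}
for all $\phi$ when $\pi$ is cuspidal.

For other $\pi$ one expects boundary terms, which should disappear under local support conditions. For places $\nu$ and $\mu$, let $\CS_\pi^{\nu,\mu}$ be the span of the factorizable $\phi\in\CS_\pi(\BA^\times)$ such that
\[
\phi_\nu\in\CC_c^\infty(k_\nu^\times)\quad\text{and}\quad
\CF_{\pi_\mu,\psi_\mu}(\phi_\mu)\in\CC_c^\infty(k_\mu^\times).
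\]
The space $\CS_\pi^{\circ\circ}(\BA^\times)$ of \cite[Section 7.2]{JL} is the sum of all the $\CS_\pi^{\nu,\mu}$, including those with $\nu=\mu$. The larger space $\CS_\pi^\circ(\BA^\times)$ is spanned by the factorizable $\phi$ with at least one compactly supported component.

Let $G$ be a $k$-split reductive group, $\rho\colon G^\vee(\BC)\to\GL_n(\BC)$ a representation, and $\sigma$ an irreducible unitary cuspidal automorphic representation of $G(\BA)$. As in \cite[Assumption 6.1]{JL}, a local Langlands reciprocity map for $G$ is supposed to be given. For tori and general linear groups we use the usual one, and for a product of groups the product map. The local transfers of $\sigma$ define $\pi(\sigma,\rho)\in\Pi_\BA(n)$; see \cite[Section 6.2]{JL}.

\begin{cnj}[Jiang--Luo, {\cite[Conjectures 1.1 and 7.4]{JL}}]\label{cnj}
Let $\pi=\pi(\sigma,\rho)$. The following hold for every $\psi$.
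\begin{enumerate}
\item There are non-zero $k^\times$-invariant linear functionals $\CE_\pi$ on $\CS_\pi(\BA^\times)$ and $\CE_{\wt\pi}$ on $\CS_{\wt\pi}(\BA^\times)$ with $\CE_\pi=\CE_{\wt\pi}\circ\CF_{\pi,\psi}$.
\item On $\CS_\pi^{\circ\circ}(\BA^\times)$ the theta functions serve as these functionals; that is, \eqref{eq:PSF0} holds on this space.
\end{enumerate}
\end{cnj}

Part (1) alone is formal, because $\CF_{\pi,\psi}$ is bijective and intertwines translation by $x$ with translation by $x^{-1}$. The content lies in Part (2). Jiang and Luo prove the conjecture when $\pi(\sigma,\rho)$ is known to be cuspidal automorphic, and they treat square-integrable $\pi$ under support conditions (\cite[Corollary 6.3 and Theorem 7.3]{JL}). They ask for proofs that avoid global functoriality, and single out the classical groups. The later works \cite{JLi} and \cite{SW} relate the cuspidal formula and its local theory to Voronoi summation.

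Our first result removes the cuspidality hypothesis, and applies also to representations that are not known to be automorphic. We denote by $\pi\boxplus\tau$ and $\pi\boxtimes\tau$ the admissible representations whose local parameters are the direct sums and the tensor products of those of $\pi$ and $\tau$.

\begin{thm}[Poisson Summation Formula]\label{thm:PSF}
Let $\pi$ and $\tau$ be any irreducible automorphic representations of $\GL_n(\BA)$ and $\GL_m(\BA)$, and let $\Pi=\pi\boxtimes\tau$. For every $\phi\in\CS_\Pi(\BA^\times)$,
\[
\Theta_\Pi(x,\phi)-\Theta_{\wt\Pi}(x^{-1},\CF_{\Pi,\psi}(\phi))=\sum_\xi\CB_\xi(x,\phi),
\]
where $\xi$ runs over finitely many quasi-characters of $k^\times\bs\BA^\times$ and $\CB_\xi$ is the residue defined in \eqref{eq:B}. The right-hand side vanishes on $\CS_\Pi^{\nu,\mu}$ whenever $\nu\neq\mu$.
\end{thm}

Taking $\tau=1$ gives the formula for every automorphic $\pi$. The condition $\nu\ne\mu$ cannot be dropped, even for square-integrable $\pi$ (Corollary \ref{cor:L2}). This leads us to the following notion.

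\begin{dfn}\label{dfn:P}
A representation $\pi\in\Pi_\BA(n)$ has the \emph{Poisson property} if \eqref{eq:PSF0} holds on $\CS_\pi^{\nu,\mu}$ for every $\psi$ and all places $\nu\ne\mu$.
\end{dfn}

Our second result shows that automorphy of $\pi$ is exactly the right hypothesis in Theorem \ref{thm:PSF}.

\begin{thm}[Characterization of Automorphy]\label{thm:conv}
For $\pi\in\Pi_\BA(n)$ the following are equivalent.
\begin{enumerate}
\item $\pi$ is automorphic.
\item $\pi\boxtimes\tau$ has the Poisson property for every $m$ and every irreducible automorphic representation $\tau$ of $\GL_m(\BA)$.
\item $\pi\boxtimes\tau$ has the Poisson property for every $m\le\max(1,n-2)$ and every unitary cuspidal representation $\tau$ of $\GL_m(\BA)$.
\end{enumerate}
\end{thm}

By \emph{functoriality} for $(G,\rho)$ we mean that $\pi(\sigma,\rho)$ is automorphic for every $\sigma$. No exceptional set of places is allowed.

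\begin{thm}[Comparison with Functoriality]\label{thm:func}
Let $\rho$ have dimension $n$.
\begin{enumerate}
\item Conjecture \ref{cnj} for the pairs $(G\times\GL_m,\rho\otimes\std)$ with $m\le\max(1,n-2)$ implies functoriality for $(G,\rho)$.
\item If $\pi(\sigma,\rho)$ is automorphic, it has the Poisson property. If moreover two of its local components are tempered, then Conjecture \ref{cnj} holds for $(\sigma,\rho)$.
\item Conjecture \ref{cnj} holds for all products $G$ of general linear groups and all $\rho$ if and only if functoriality holds for all these pairs. In that case every unitary cuspidal representation of a general linear group is tempered at all its unramified finite places.
\end{enumerate}
\end{thm}

Our last result gives new cases of the conjecture itself.

\begin{thm}[Cases of Conjecture \ref{cnj}]\label{thm:cases}
In each of the following cases Conjecture \ref{cnj} holds, with a functional $\CE_\pi$ that equals $\Theta_\pi(1,\cdot)$ on all of $\CS_\pi^\circ(\BA^\times)$.
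\begin{enumerate}
\item $G=\GL_n\times\GL_m$ or $G=\GL_2\times\GL_3\times\GL_m$, and $\rho$ is the tensor product of the standard representations.
\item $G$ is a split torus and $\rho$ is arbitrary.
\item $k$ is totally real, $G=\GL_2\times\GL_2$, $\rho$ is arbitrary, and both factors of $\sigma$ are twists of regular algebraic cuspidal representations without complex multiplication.
\item $G$ is $\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}$, and $\rho$ is the standard representation.
\end{enumerate}
\end{thm}

In Parts (1), (2) and (4) the cuspidal representation $\sigma$ is arbitrary. In Part (4) we impose the usual requirement that the reciprocity map preserve the standard $L$- and $\veps$-factors twisted by characters, as defined by the doubling method (\cite{LR05}). Neither Part (4) nor the case $\GL_n\times\GL_m$ uses a global functorial transfer.

We do not prove Conjecture \ref{cnj} in general; by Theorem \ref{thm:func}, that would prove functoriality to $\GL_n$ for all split groups. With Part (2) restricted to $\nu\ne\mu$, the conjecture for all $(G,\rho)$ is equivalent to functoriality for all $(G,\rho)$. We leave open whether functoriality also implies the case $\nu=\mu$ for non-tempered $\sigma$ on a general group.

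Several ideas used here are due to others. Passing between a summation formula and a functional equation by Mellin inversion is the method of Hecke and of Bochner (\cite{Bo51}). Support conditions on a function and on its Fourier transform are used in \cite{BK02}. The closest predecessor of Theorem \ref{thm:func} is the work of L. Lafforgue (\cite{Lf14}, \cite{Lf16}) on the equivalence of functoriality with non-linear Poisson formulae on reductive groups; see also \cite[Section 10]{G25}. The formulae here live on $\GL_1$, and the equivalence in Theorem \ref{thm:conv} holds for one representation at a time. We use the converse theorem and the highly ramified twists of Cogdell and Piatetski-Shapiro (\cite{CPS99}, \cite{CPS02}). The proof for classical groups rests on the work of Kudla--Rallis, Lapid--Rallis and Yamana, and on an argument in the spirit of Howe's theory of rank (\cite{Ho81}).

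In Section \ref{sec-ST} we recall the local theory and estimate the theta functions. In Section \ref{sec-crit} we express the Poisson property as an inequality between the orders of global and local poles (Theorem \ref{thm:crit}), and construct the functionals $\CE_\pi$. In Section \ref{sec-aut} we verify the inequality for automorphic representations. The main point there is a semicontinuity property of local $L$-factors (Lemma \ref{lem:semi}). Section \ref{sec-conv} contains the proofs of Theorems \ref{thm:conv} and \ref{thm:func}. In Section \ref{sec-cl} we show that a pole of the standard $L$-function of a classical group forces a local pole at every place, which gives Part (4) of Theorem \ref{thm:cases}.

\section{$\pi$-Schwartz Functions and Theta Functions}\label{sec-ST}

\subsection{Local theory}

Let $F$ be a completion of $k$, and $\pi$ an irreducible admissible representation of $\GL_n(F)$, of Casselman--Wallach type if $F$ is Archimedean. Put $t(x)=\mathrm{diag}(x,1,\dots,1)$. The space $\CS_\pi(F^\times)$ is spanned by the functions
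\begin{equation}\label{eq:fiber}
\phi(x)=|x|^{n/2}\int_{\SL_n(F)}f(t(x)h)\,\varphi_\pi(t(x)h)\ud h,
\end{equation}
where $f$ is a Schwartz--Bruhat function on $n\times n$ matrices and $\varphi_\pi$ is a smooth matrix coefficient of $\pi$. For a character $\chi$ of $F^\times$, set
\[
\CZ(s,\phi,\chi)=\int_{F^\times}\phi(x)\chi(x)|x|^{s-\frac12}\ud^\times x,
\qquad
\CZ^*(s,\phi,\chi)=\frac{\CZ(s,\phi,\chi)}{L(s,\pi\times\chi)}.
\]
Additive measures are self-dual for $\psi$, and $\vol(\Fo_F^\times)=1$ if $F$ is non-Archimedean.

\begin{prp}\label{prp:local}
The following statements hold.
\begin{enumerate}
\item $\CZ^*(s,\phi,\chi)$ is entire, and is $O(e^{|s|^2})$ in vertical strips. For each $\chi$ it equals $1$ for some $\phi$. For unramified $\pi$ and $\chi$ one may take the basic function $\phi=\BL_\pi$.
\item $\CF_{\pi,\psi}\colon\CS_\pi(F^\times)\to\CS_{\wt\pi}(F^\times)$ is bijective, sends $\BL_\pi$ to $\BL_{\wt\pi}$ for unramified data, and satisfies
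\begin{equation}\label{eq:LFE}
\CZ^*(1-s,\CF_{\pi,\psi}(\phi),\chi^{-1})=\veps(s,\pi\times\chi,\psi)\,\CZ^*(s,\phi,\chi).
\end{equation}
\item $\CS_\pi(F^\times)$ contains $\CC_c^\infty(F^\times)$. It is stable under translations and, if $F$ is Archimedean, under invariant differential operators. If $F$ is non-Archimedean, each of its elements is fixed by an open subgroup.
\item There is $A_0$, depending only on $\pi$, such that $\phi(x)=O(|x|^{-A})$ on $F^\times$ for every $\phi\in\CS_\pi(F^\times)$ and every $A\ge A_0$.
\end{enumerate}
\end{prp}

\begin{proof}
Parts (1) and (2) are the Godement--Jacquet theory (\cite{GJ72}, \cite{J79}) in the form of \cite[Theorems 3.4 and 3.10]{JL}. The Archimedean growth bound follows from Stirling's formula, since $\CZ(s,\phi,\chi)$ is bounded at infinity in vertical strips. The inclusion in (3) is \cite[Theorem 7.1]{JL}. The rest of (3) is read off from \eqref{eq:fiber}, by translating or differentiating $f\varphi_\pi$ on the left.

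For (4), put $g=t(x)h$ and $X=\max(1,|x|^{-1})$, and let $\|g\|$ be the largest absolute value of an entry of $g$. Then $\|h\|\le X\|g\|$ and $|x|\ll\|g\|^n$. By moderate growth, $|\varphi_\pi(g)|\ll X^r(1+\|g\|)^r$ with $r$ depending only on $\pi$. Fix $M$ such that $(1+\|h\|)^{-M}$ is integrable on $\SL_n(F)$. The rapid decay of $f$ gives $|\phi(x)|\ll_B|x|^{n/2}X^{r+M}(1+|x|)^{-B}$ for every $B$.
\end{proof}

\subsection{Global zeta integrals}

For $\pi\in\Pi_\BA(n)$, the space $\CS_\pi(\BA^\times)$ is the restricted tensor product of the local spaces with respect to the basic functions, and $\CF_{\pi,\psi}=\otimes_\nu\CF_{\pi_\nu,\psi_\nu}$. We often write $\CF$ for this operator.

Embed $\BR_+^\times$ in $k_\infty^\times$ so that $|t|=t$, and write $\CC_k=k^\times\bs\BA^\times=\CC_k^1\times\BR_+^\times$. The product measure on $\BA^\times$ induces a measure $\ud^1x\,\frac{\ud t}{t}$ on $\CC_k$. Let $\FX$ be the group of characters of $\CC_k$ that are trivial on $\BR_+^\times$. Every quasi-character of $\CC_k$ is uniquely of the form
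\[
\xi=\chi|\cdot|^{s_0},\qquad \chi\in\FX,\ s_0\in\BC,
\]
and we put $\Re(\xi)=\Re(s_0)$.

\begin{lem}\label{lem:theta}
For $\phi\in\CS_\pi(\BA^\times)$, the series $\Theta_\pi(x,\phi)$ converges absolutely and locally uniformly. For every sufficiently large $A$, it and all its derivatives with respect to $\log t$, $t\in\BR_+^\times$, are $O(|x|^{-A})$ on $\BA^\times$.
\end{lem}

\begin{proof}
Expanding the unramified $L$-factor as a power series gives
\[
\int_{k_\nu^\times}|\BL_{\pi_\nu}(y)|\,|y|^A\ud^\times y\le(1-q_\nu^{\kappa-A-\frac12})^{-n}.
\]
With Proposition \ref{prp:local}, this shows that for all large $A$ the function $|D\phi(y)||y|^A$ is integrable on $\BA^\times$, for every invariant differential operator $D$ on $k_\infty^\times$.

Let $\CU$ be the product of a small ball about $1$ in $k_\infty^\times$ and a compact open subgroup of the finite ideles fixing $\phi$, chosen so that the sets $\alpha\CU$, $\alpha\in k^\times$, are disjoint. By the Sobolev inequality, $\sup_{z\CU}|\phi|\ll\sum_D\int_{z\CU}|D\phi|$ uniformly in $z$, with $D$ in a fixed finite set. Summing over $z=\alpha x$ and using $|\alpha|=1$, we get
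\[
\sum_{\alpha\in k^\times}\sup_{\alpha x\CU}|\phi|\ll|x|^{-A}\sum_D\int_{\BA^\times}|D\phi(y)||y|^A\ud^\times y.
\]
The same estimate applies to the derivatives of $\phi$.
\end{proof}

Hence, for $\chi\in\FX$ and $\Re(s)$ large, the global zeta integral unfolds:
\begin{equation}\label{eq:unfold}
\CZ(s,\phi,\chi):=\int_{\BA^\times}\phi(x)\chi(x)|x|^{s-\frac12}\ud^\times x
=\int_{\CC_k}\Theta_\pi(x,\phi)\chi(x)|x|^{s-\frac12}\ud^\times x.
\end{equation}
Integration by parts shows that it decreases rapidly on vertical lines in this region. All global $L$-functions without a superscript are complete. For factorizable $\phi$ we have
\begin{equation}\label{eq:Euler}
\CZ(s,\phi,\chi)=L(s,\pi\times\chi)\prod_\nu\CZ^*(s,\phi_\nu,\chi_\nu),
\end{equation}
where almost all factors of the product equal $1$. For $\Re(s)$ sufficiently negative, \eqref{eq:LFE} gives
\begin{equation}\label{eq:Euler2}
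\CZ(1-s,\CF\phi,\chi^{-1})=\veps(s,\pi\times\chi,\psi)L(1-s,\wt\pi\times\chi^{-1})\prod_\nu\CZ^*(s,\phi_\nu,\chi_\nu).
\end{equation}

\section{Poisson Summation and Poles of $L$-Functions}\label{sec-crit}

In this section $\pi\in\Pi_\BA(n)$ is arbitrary.

\subsection{Orders of poles}

We say that $\pi$ is \emph{analytic} if, for every $\chi\in\FX$, the following hold:
\begin{itemize}
\item $L(s,\pi\times\chi)$ and $L(s,\wt\pi\times\chi^{-1})$ continue meromorphically to $\BC$;
\item $L(s,\pi\times\chi)=\veps(s,\pi\times\chi,\psi)L(1-s,\wt\pi\times\chi^{-1})$ for every $\psi$;
\item in each vertical strip, $L(s,\pi\times\chi)=O(e^{|s|^c})$ as $|\Im(s)|\to\infty$, for some $c$.
\end{itemize}
For $\xi=\chi|\cdot|^{s_0}$, we denote by $p(\xi)$, $a_\nu(\xi)$ and $b_\nu(\xi)$ the orders of the poles at $s=s_0$ of
\[
L(s,\pi\times\chi),\qquad L(s,\pi_\nu\times\chi_\nu),\qquad L(1-s,\wt\pi_\nu\times\chi_\nu^{-1}),
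\]
respectively. The integer $p(\xi)$ is defined once the continuation is known, and is negative at a zero. The integers $a_\nu(\xi)$ and $b_\nu(\xi)$ are non-negative. All three are additive under $\boxplus$. For analytic $\pi$, replacing $(\pi,\xi)$ by $(\wt\pi,\xi^{-1}|\cdot|)$ preserves $p$ and exchanges $a_\nu$ with $b_\nu$. We shall study the inequality
\begin{equation}\label{eq:two}
p(\xi)\le a_\nu(\xi)+b_\mu(\xi)\qquad\text{for all $\xi$ and all places $\nu\ne\mu$}.
\end{equation}

\begin{lem}\label{lem:order}
Let $\xi=\chi|\cdot|^{s_0}$. The least order of vanishing of $\CZ^*(s,\phi_\nu,\chi_\nu)$ at $s_0$ is
\begin{enumerate}
\item $a_\nu(\xi)$, among the $\phi_\nu$ with compact support in $k_\nu^\times$;
\item $b_\nu(\xi)$, among the $\phi_\nu$ such that $\CF\phi_\nu$ has compact support in $k_\nu^\times$;
\item $\max(a_\nu(\xi),b_\nu(\xi))$, among the $\phi_\nu$ with both properties, if $\nu$ is finite.
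\end{enumerate}
\end{lem}

\begin{proof}
The zeta integral of a function in $\CC_c^\infty(k_\nu^\times)$ is entire, and can be made non-zero at any given point. This proves (1), and (2) follows by \eqref{eq:LFE}.

In (3) it remains to attain the bound. Write $\gamma(s,\pi_\nu\times\chi_\nu,\psi_\nu)=P/Q$ with $P,Q\in\BC[q_\nu^{\pm s}]$ coprime. Take $\phi_\nu\in\CC_c^\infty(k_\nu^\times)$ that transforms under $\Fo_\nu^\times$ by $\chi_\nu^{-1}$ and has $\CZ(s,\phi_\nu,\chi_\nu)=Q$. By \eqref{eq:LFE}, the function $\CF\phi_\nu$ transforms by $\chi_\nu$, and $\CZ(1-s,\CF\phi_\nu,\chi_\nu^{-1})=P$. So $\CF\phi_\nu$ has compact support. At $s_0$, the order of $Q$ is $\max(0,b_\nu-a_\nu)$, and hence that of $\CZ^*$ is $\max(a_\nu,b_\nu)$.
\end{proof}

\begin{lem}\label{lem:finite}
Suppose that the $L(s,\pi\times\chi)$ are meromorphic and that \eqref{eq:two} holds. For each compact open subgroup $K$ of the finite ideles, only finitely many $\xi$ that are trivial on $K$ have $p(\xi)>0$.
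\end{lem}

\begin{proof}
If $p(\xi)>0$, then either $a_\nu(\xi)>0$ for every $\nu$, or $b_\nu(\xi)>0$ for all $\nu$ with at most one exception. Let $\varpi_\nu$ be a uniformizer. In the first case $\xi(\varpi_\nu)^{-1}$ is a Satake parameter of $\pi_\nu$ for almost all $\nu$. In the second case the same is true of $(q_\nu\xi(\varpi_\nu))^{-1}$. So, given $n+1$ quasi-characters belonging to the same case, at almost every $\nu$ two of them agree on $\varpi_\nu$.

If a quasi-character $\eta$ of $\CC_k$ has infinite order, the places with $\eta(\varpi_\nu)=1$ have Dirichlet density zero. This is clear if $\eta$ is not unitary. If $\eta$ is unitary, then $L(s,\eta^j)$ is finite and non-zero at $s=1$ for every $j\ne0$. By Weyl's criterion the values $\eta(\varpi_\nu)$ are then equidistributed on the circle with respect to Dirichlet density.

Consequently two of the $n+1$ quasi-characters have a quotient of finite order. Thus all $\xi$ with $p(\xi)>0$ lie in at most $2n$ cosets of the group of characters of finite order. Ray class groups are finite, so each coset contains only finitely many elements that are trivial on $K$.
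\end{proof}

\subsection{A criterion for the Poisson property}

For analytic $\pi$ and $\xi=\chi|\cdot|^{s_0}$, define the boundary term
\begin{equation}\label{eq:B}
\CB_\xi(x,\phi):=\frac{1}{\vol(\CC_k^1)}\,\Res_{s=s_0}\left(\CZ(s,\phi,\chi)\,\chi(x)^{-1}|x|^{\frac12-s}\right).
\end{equation}
By \eqref{eq:Euler}, it vanishes unless $p(\xi)>0$.

\begin{thm}\label{thm:crit}
A representation $\pi\in\Pi_\BA(n)$ has the Poisson property if and only if it is analytic and satisfies \eqref{eq:two}. In that case the following hold.
\begin{enumerate}
\item For every $\phi\in\CS_\pi(\BA^\times)$ only finitely many $\CB_\xi(\cdot,\phi)$ are non-zero, and
\begin{equation}\label{eq:full}
\Theta_\pi(x,\phi)-\Theta_{\wt\pi}(x^{-1},\CF_{\pi,\psi}(\phi))=\sum_\xi\CB_\xi(x,\phi).
\end{equation}
\item For a finite place $\nu$, the identity \eqref{eq:PSF0} holds on $\CS_\pi^{\nu,\nu}$ if and only if
\[
p(\xi)\le\max(a_\nu(\xi),b_\nu(\xi))\quad\text{for all }\xi.
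\]
\item Each $L(s,\pi\times\chi)$ has finitely many poles and is bounded at infinity in vertical strips. The central character $\omega_\pi$ is trivial on $k^\times$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that \eqref{eq:PSF0} holds for a given $\phi$. By Lemma \ref{lem:theta}, applied to $\phi$ and to $\CF\phi$, the function $\Theta_\pi(x,\phi)$ decreases rapidly both as $|x|\to\infty$ and as $|x|\to0$. By \eqref{eq:unfold},
\begin{equation}\label{eq:entire}
\CZ(s,\phi,\chi)=\CZ(1-s,\CF\phi,\chi^{-1})\ \text{ is entire and bounded in vertical strips}.
\end{equation}

Assume the Poisson property. Given $\xi$ and $\nu\ne\mu$, choose $\phi_\nu$ and $\phi_\mu$ attaining the orders in Parts (1) and (2) of Lemma \ref{lem:order}. Choose the other components with $\CZ^*=1$. Then \eqref{eq:Euler}, \eqref{eq:Euler2} and \eqref{eq:entire} give the meromorphic continuation, the functional equation and \eqref{eq:two}. By Lemma \ref{lem:finite}, each $L(s,\pi\times\chi)$ has finitely many poles.

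To bound the $L$-function, take $\nu\ne\mu$ finite. Choose $\phi_\nu$ and $\CF\phi_\mu$ supported on the units and with zeta integrals equal to $1$, and the other components as before. Then
\[
L(s,\pi\times\chi)=\veps(s,\pi_\mu\times\chi_\mu,\psi_\mu)\,L(s,\pi_\nu\times\chi_\nu)\,L(1-s,\wt\pi_\mu\times\chi_\mu^{-1})\,\CZ(s,\phi,\chi).
\]
The two local $L$-factors are periodic, and their poles lie in at most $2n$ vertical arithmetic progressions. In a vertical strip, the right-hand side is therefore bounded outside the discs of radius $\delta$ about these poles. For small $\delta$ the connected components of the union of the discs have bounded diameter. By the maximum principle, $L(s,\pi\times\chi)$ is bounded at infinity in the strip. Thus $\pi$ is analytic. Replacing $\psi(x)$ by $\psi(\alpha x)$, with $\alpha\in k^\times$, multiplies the global $\veps$-factor by $\omega_\pi(\alpha)$. Both functional equations hold, so $\omega_\pi(\alpha)=1$. This proves the necessity of the criterion, and (3).

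Conversely, let $\pi$ be analytic and satisfy \eqref{eq:two}. A given $\phi$ is fixed by some $K$ as in Lemma \ref{lem:finite}, and $\CZ(s,\phi,\chi)=0$ unless $\chi$ is trivial on $K$. Hence the sum in \eqref{eq:full} is finite. Both sides of \eqref{eq:full} are continuous on $\CC_k$, so it suffices to compare their Fourier coefficients along $\CC_k^1$.

Fix $\chi\in\FX$. By \eqref{eq:Euler} and \eqref{eq:Euler2}, we have $\CZ(s,\phi,\chi)=\CZ(1-s,\CF\phi,\chi^{-1})$. For $c$ large and $t\in\BR_+^\times$, Mellin inversion in \eqref{eq:unfold} then gives
\begin{align*}
\int_{\CC_k^1}\Theta_\pi(tx,\phi)\chi(x)\ud^1x&=\frac1{2\pi i}\int_{\Re(s)=c}\CZ(s,\phi,\chi)\,t^{\frac12-s}\ud s,\\
\int_{\CC_k^1}\Theta_{\wt\pi}((tx)^{-1},\CF\phi)\chi(x)\ud^1x&=\frac1{2\pi i}\int_{\Re(s)=1-c}\CZ(s,\phi,\chi)\,t^{\frac12-s}\ud s.
\end{align*}
The function $\CZ(s,\phi,\chi)$ has finitely many poles, all between the two lines. It has finite order in this strip by \eqref{eq:Euler}, and it decreases rapidly on both lines. By the Phragm\'en--Lindel\"of principle it decreases rapidly throughout the strip. The difference of the two integrals is therefore the sum of the residues, which proves \eqref{eq:full}.

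If $\phi\in\CS_\pi^{\nu,\mu}$ with $\nu\ne\mu$, then every $\CZ(s,\phi,\chi)$ is entire by \eqref{eq:Euler}, \eqref{eq:two} and Lemma \ref{lem:order}. So $\pi$ has the Poisson property. Finally, \eqref{eq:full} and \eqref{eq:entire} show that \eqref{eq:PSF0} holds for a function $\phi$ exactly when all the $\CZ(s,\phi,\chi)$ are entire. Together with Part (3) of Lemma \ref{lem:order}, this proves (2).
\end{proof}

\subsection{The invariant functionals}

Suppose that $\pi$ has the Poisson property; then so does $\wt\pi$. Define
\begin{equation}\label{eq:E}
\CE_\pi(\phi):=\Theta_\pi(1,\phi)-\sum_{\Re(\xi)<\frac12}\CB_\xi(1,\phi)-\frac12\sum_{\Re(\xi)=\frac12}\CB_\xi(1,\phi).
\end{equation}
For the trivial character of $\GL_1(\BA)$ and $\phi(x)=|x|^{1/2}f(x)$, this is $\sum_{\alpha\in k}f(\alpha)$.

We say that $\pi$ has the \emph{strong Poisson property} if it is analytic and, for every place $\nu$,
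\begin{equation}\label{eq:one}
p(\xi)\le a_\nu(\xi)\ \text{ if }\ \Re(\xi)\le\tfrac12,
\qquad
p(\xi)\le b_\nu(\xi)\ \text{ if }\ \Re(\xi)\ge\tfrac12.
\end{equation}
This implies \eqref{eq:two}. Both properties are preserved by $\boxplus$.

\begin{prp}\label{prp:E}
Let $\pi$ have the Poisson property.
\begin{enumerate}
\item $\CE_\pi$ is non-zero and $k^\times$-invariant, and $\CE_\pi=\CE_{\wt\pi}\circ\CF_{\pi,\psi}$.
\item If $\pi$ has the strong Poisson property, then $\CE_\pi=\Theta_\pi(1,\cdot)$ on $\CS_\pi^\circ(\BA^\times)$, and \eqref{eq:PSF0} holds on $\CS_\pi^{\circ\circ}(\BA^\times)$.
\item If two local components of $\pi$ are tempered, then $\pi$ has the strong Poisson property.
\end{enumerate}
\end{prp}

\begin{proof}
Put $\phi^x(y)=\phi(xy)$. Then $\CB_\xi(1,\phi^x)=\CB_\xi(x,\phi)$, which gives the $k^\times$-invariance. The functional equation of the zeta integral gives $\CB_{\xi^{-1}|\cdot|}(1,\CF\phi)=-\CB_\xi(1,\phi)$. Therefore
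\[
\CE_\pi(\phi)-\CE_{\wt\pi}(\CF\phi)=\Theta_\pi(1,\phi)-\Theta_{\wt\pi}(1,\CF\phi)-\sum_\xi\CB_\xi(1,\phi)=0.
\]
If $\CE_\pi$ were zero, each function $t\mapsto\Theta_\pi(tx,\phi)$ would be a finite linear combination of functions $t^z(\log t)^j$. It decreases rapidly, so it would vanish. This contradicts \eqref{eq:unfold} and \eqref{eq:Euler}, and (1) follows.

Assume \eqref{eq:one}. By \eqref{eq:Euler} and Lemma \ref{lem:order}, a compactly supported component of $\phi$ makes $\CB_\xi$ vanish for $\Re(\xi)\le\frac12$. A compactly supported component of $\CF\phi$ makes it vanish for $\Re(\xi)\ge\frac12$. This proves (2).

For (3), given $\nu$, choose $\mu\ne\nu$ with $\pi_\mu$ tempered. Then $b_\mu(\xi)=0$ for $\Re(\xi)<1$, and $a_\mu(\xi)=0$ for $\Re(\xi)>0$. So \eqref{eq:two}, applied to $(\nu,\mu)$ and to $(\mu,\nu)$, gives \eqref{eq:one}.
\end{proof}

\section{Poisson Summation Formulae for Automorphic Representations}\label{sec-aut}

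\subsection{Products of cuspidal representations}

Let $\pi$ and $\tau$ be cuspidal representations of $\GL_n(\BA)$ and $\GL_m(\BA)$, not necessarily unitary. The local Langlands correspondence preserves the factors of pairs, so the $L$-functions of $\pi\boxtimes\tau$ are Rankin--Selberg $L$-functions. These are meromorphic, satisfy the standard functional equation, and are bounded at infinity in vertical strips. Their poles are simple, and occur exactly at those $\xi$ with
\begin{equation}\label{eq:RS}
\tau\otimes\xi\simeq\wt\pi\qquad\text{or}\qquad\tau\otimes\xi\simeq\wt\pi\otimes|\cdot|.
\end{equation}
See \cite[Appendice]{MW89}, \cite{CPS04} and \cite{GS01}.

\begin{prp}\label{prp:cusp}
If $\pi$ and $\tau$ are cuspidal, then $\pi\boxtimes\tau$ has the Poisson property. If they are also unitary, it has the strong Poisson property.
\end{prp}

\begin{proof}
The parameter of $\pi_\nu\boxtimes\wt\pi_\nu$ contains the trivial representation as a direct summand. So $L(s,\pi_\nu\times\wt\pi_\nu)$ has a pole at $s=0$ for every $\nu$. Hence $a_\nu(\xi)\ge1$ for all $\nu$ in the first case of \eqref{eq:RS}, and $b_\nu(\xi)\ge1$ for all $\nu$ in the second. This gives \eqref{eq:two}, and Theorem \ref{thm:crit} applies. For unitary $\pi$ and $\tau$, the two cases have $\Re(\xi)=0$ and $\Re(\xi)=1$ respectively, which gives \eqref{eq:one}.
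\end{proof}

\subsection{Local factors of subquotients}

By \cite[Lemma 1 and Proposition 2]{L79}, an irreducible admissible representation $\pi$ of $\GL_n(\BA)$ is automorphic if and only if there are cuspidal representations $\pi_1,\dots,\pi_r$ such that each $\pi_\nu$ is a subquotient of $\Ind(\pi_{1,\nu}\otimes\cdots\otimes\pi_{r,\nu})$, and is the spherical subquotient for almost all $\nu$. The multiset $\{\pi_i\}$ is the \emph{cuspidal support} of $\pi$. It is determined by the components $\pi_\nu$ outside any finite set of places (\cite[II, Theorem 4.4]{JS81}).

At finitely many places $\pi_\nu$ may differ from the Langlands subquotient. The next lemma controls the effect on local factors.

\begin{lem}\label{lem:semi}
Let $F$ be a completion of $k$, and let $V_0$ and $V_0'$ be Langlands parameters for $\GL_n(F)$ and $\GL_m(F)$. Let $V$ and $V'$ be the parameters of irreducible subquotients of the standard modules attached to $V_0$ and $V_0'$. Then
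\[
\gamma(s,V\otimes V',\psi)=\gamma(s,V_0\otimes V_0',\psi),
\]
and $L(s,V\otimes V')/L(s,V_0\otimes V_0')$ is entire.
\end{lem}

\begin{proof}
The hypothesis is stable under twists by $|\cdot|^s$. For the second assertion it is therefore enough to compare the orders of the poles at $s=0$.

Let $F$ be non-Archimedean, and view the parameters as Frobenius-semisimple Weil--Deligne representations. By Zelevinsky's description of the subquotients of a standard module (\cite{Z80}, \cite{Z81}; see also \cite{Ro82}), we may write $V=(r,N)$ and $V_0=(r,N_0)$, where $N_0$ lies in the closure of the orbit of $N$ under the centralizer of $r$. The same holds for $V'$ and $V_0'$, and hence for the two tensor products. The $\gamma$-factor of a Weil--Deligne representation $(r,N)$ depends only on $r$. The order of the pole of its $L$-factor at $0$ is the dimension of the kernel of $N$ on the invariants of $r$, which is upper semicontinuous in $N$. Both assertions follow.

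Let $F$ be Archimedean. The pair $(V,V')$ is a parameter $\varsigma$ of the real group obtained from $\GL_n\times\GL_m$ by restriction of scalars from $F$ to $\BR$. The representation $E=\Ind_{W_F}^{W_\BR}(V\otimes V')$ is the composite of $\varsigma$ with a fixed algebraic representation of the $L$-group. Induction preserves $L$-factors, and multiplies $\gamma$-factors by a constant that depends on the representation only through its dimension. So we may work with $E$.

Write $W_\BR=\BC^\times\cup j\BC^\times$ and $\varsigma(z)=z^\lambda\bar z^{\lambda'}$ for $z\in\BC^\times$. The geometric parameter of $\varsigma$ in the sense of \cite{ABV92} is the pair $(y,\Lambda)$ with
\[
y=\exp(\pi i\lambda)\varsigma(j),\qquad \Lambda=\lambda+\mathfrak n(\lambda).
\]
Here $\mathfrak n(\lambda)$ is the sum of the eigenspaces of $\mathrm{ad}(\lambda)$ with positive integral eigenvalues, so $\Lambda$ is the orbit of $\lambda$ under $\exp\mathfrak n(\lambda)$. By \cite[Proposition 1.11 and Corollary 1.25]{ABV92}, the hypothesis implies that the geometric parameter of $(V_0,V_0')$ lies in the closure of the orbit of $(y,\Lambda)$ under the dual group. On this closure the eigenvalues of $\lambda$ and of $y$ on $E$ are constant. The sum $E_{\ge0}$ of the eigenspaces of $\lambda$ with eigenvalues in $\BZ_{\ge0}$ depends only on $\Lambda$, and varies continuously with it.

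We claim that, for $\psi(x)=e^{2\pi ix}$,
\begin{align}
\gamma(s,E,\psi)^{-1}&=\det(1+e^{\pi is}y\mid E)\prod_t(2\pi)^{-s-t}e^{-\frac{\pi i}{2}(s+t)}\Gamma(s+t),\label{eq:gamma}\\
-\mathrm{ord}_{s=0}L(s,E^\vee)&=\dim\left(\ker(y-1)\cap E_{\ge0}\right),\label{eq:pole}
\end{align}
where $t$ runs over the eigenvalues of $\lambda$ on $E$. It suffices to check this for irreducible representations of $W_\BR$, whose factors are listed in \cite[Section 3]{T79}.

For $|\cdot|^t\mathrm{sgn}^e$ with $e\in\{0,1\}$, we have $y=(-1)^e\exp(\pi it)$ and
\[
\gamma=i^e\,\frac{\Gamma_\BR(1-s-t+e)}{\Gamma_\BR(s+t+e)},\qquad L(s,E^\vee)=\Gamma_\BR(s-t+e).
\]
For the representation induced from $z^{t_1}\bar z^{t_2}$ with $t_1-t_2\in\BZ_{>0}$, the element $y$ exchanges the two eigenlines of $\lambda$, its square is $\exp(2\pi it_2)$, and
\[
\gamma=i^{t_1-t_2+1}\,\frac{\Gamma_\BC(1-s-t_2)}{\Gamma_\BC(s+t_1)},\qquad L(s,E^\vee)=\Gamma_\BC(s-t_2).
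\]
In both cases \eqref{eq:gamma} follows from the reflection and duplication formulae. Both sides of \eqref{eq:pole} equal $1$ if $t-e\in2\BZ_{\ge0}$, respectively $t_2\in\BZ_{\ge0}$, and equal $0$ otherwise. This proves the claim.

Formula \eqref{eq:gamma} gives the equality of the $\gamma$-factors. The equality persists for other $\psi$, since $\det E$ is determined by the eigenvalues of $\lambda$ and $y$. The right-hand side of \eqref{eq:pole} is upper semicontinuous in $(y,\Lambda)$, which proves the second assertion for the dual parameters. As the hypothesis is stable under contragredients, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:PSF}}

Let $\{\pi_i\}$ and $\{\tau_j\}$ be the cuspidal supports of $\pi$ and $\tau$, and put $\Pi^0=\boxplus_{i,j}\,\pi_i\boxtimes\tau_j$. By Proposition \ref{prp:cusp}, $\Pi^0$ is analytic and its orders $p^0,a_\nu^0,b_\nu^0$ satisfy \eqref{eq:two}. By \eqref{eq:RS}, only finitely many $\xi$ have $p^0(\xi)>0$.

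Each $\pi_{i,\nu}$ is a quotient of its standard module. The representation induced from these standard modules has the same semisimplification as the standard module of $\boxplus_i\pi_{i,\nu}$. So $\pi_\nu$ is a subquotient of the latter, and similarly for $\tau_\nu\otimes\chi_\nu$. By Lemma \ref{lem:semi}, the function
\[
h_\nu(s)=\frac{L(s,\Pi_\nu\times\chi_\nu)}{L(s,\Pi^0_\nu\times\chi_\nu)}
=\frac{\veps(s,\Pi_\nu\times\chi_\nu,\psi_\nu)\,L(1-s,\wt\Pi_\nu\times\chi_\nu^{-1})}{\veps(s,\Pi^0_\nu\times\chi_\nu,\psi_\nu)\,L(1-s,\wt\Pi^0_\nu\times\chi_\nu^{-1})}
\]
is entire. It has finite order in vertical strips, and equals $1$ for almost all $\nu$. Multiplying the functional equation of $\Pi^0$ by $\prod_\nu h_\nu$ shows that $\Pi$ is analytic.

Let $d_\nu\ge0$ be the order of vanishing of $h_\nu$ at $s_0$. At $\xi=\chi|\cdot|^{s_0}$ we have
\[
p=p^0-\sum_\nu d_\nu,\qquad a_\nu=a_\nu^0-d_\nu,\qquad b_\nu=b_\nu^0-d_\nu.
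\]
In particular $p\le p^0$. If $\nu\ne\mu$, then
\[
p\le p^0-d_\nu-d_\mu\le a_\nu^0+b_\mu^0-d_\nu-d_\mu=a_\nu+b_\mu.
\]
This is the step that requires two distinct places. Theorem \ref{thm:PSF} now follows from Theorem \ref{thm:crit}.\qed

\begin{cor}\label{cor:L2}
Let $\pi$ be an irreducible automorphic representation of $\GL_n(\BA)$.
\begin{enumerate}
\item The boundary terms of $\pi$ occur only at $\xi=\eta^{-1}$ and $\xi=\eta^{-1}|\cdot|$, where $\eta$ is a quasi-character in the cuspidal support. If there is no such $\eta$, then \eqref{eq:PSF0} holds for all $\phi\in\CS_\pi(\BA^\times)$. This applies to every square-integrable $\pi$ that is not one-dimensional.
\item If $\pi$ is one-dimensional and $n\ge2$, then \eqref{eq:PSF0} fails on $\CS_\pi^{\nu,\nu}$ for every finite $\nu$.
\end{enumerate}
\end{cor}

\begin{proof}
The first two assertions of (1) follow from $p\le p^0$ and \eqref{eq:RS}. By \cite{MW89}, the cuspidal support of a square-integrable $\pi$ consists of twists of a single cuspidal representation, and $\pi$ is one-dimensional if that representation is a character.

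For (2), after a twist we may take $\pi$ to be trivial. Then $L(s,\pi)=\prod_{j=0}^{n-1}\Lambda_k(s+\frac{n-1}{2}-j)$, where $\Lambda_k$ is the complete Dedekind zeta function. At $s_0=\frac{3-n}{2}$ the arguments are $1,0,\dots,2-n$. Hence $p=2$, while $a_\nu=b_\nu=1$ for finite $\nu$. Apply Part (2) of Theorem \ref{thm:crit}.
\end{proof}

Thus the support conditions in \cite[Theorem 7.3]{JL} are unnecessary unless $\pi$ is one-dimensional. For one-dimensional $\pi$ with $n\ge2$, that theorem has to be read with the two places of its proof distinct.

\subsection{Proof of Parts (1)--(3) of Theorem \ref{thm:cases}}

By Propositions \ref{prp:E} and \ref{prp:cusp}, it suffices to write $\pi(\sigma,\rho)$ as a $\boxplus$-sum of products $\pi_i\boxtimes\tau_i$ of unitary cuspidal representations. This is immediate for $\GL_n\times\GL_m$ and for tori.

By \cite[Theorem 5.1]{KS02}, the $\boxtimes$-product of unitary cuspidal representations of $\GL_2(\BA)$ and $\GL_3(\BA)$ is a $\boxplus$-sum of unitary cuspidal representations. This settles the rest of (1).

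In (3), each irreducible summand of $\rho$ is a tensor product of two symmetric powers, twisted by powers of the determinants. By \cite{NT}, the symmetric power transfers of the two factors of $\sigma$ are cuspidal automorphic, with the correct component at every place. Their central characters are unitary, so they are unitary.\qed

\section{The Converse Theorem and Langlands Functoriality}\label{sec-conv}

\subsection{Proof of Theorem \ref{thm:conv}}

We use the following theorem. For $n\ge3$ see \cite{CPS99} and \cite[Theorem 1]{CPS02}; for $n=2$ see \cite[Theorem 2.1]{CKPS04}.

\begin{thm}[Cogdell--Piatetski-Shapiro]\label{thm:CPS}
Let $n\ge2$, let $\pi\in\Pi_\BA(n)$ have central character trivial on $k^\times$, and let $S$ be a finite set of finite places. Suppose that, for every $m\le\max(1,n-2)$ and every cuspidal representation $\tau$ of $\GL_m(\BA)$ unramified at $S$, the functions $L(s,\pi\times\tau)$ and $L(s,\wt\pi\times\wt\tau)$ are entire, are bounded in vertical strips, and satisfy the standard functional equation. Then there is an irreducible automorphic representation $\pi'$ with $\pi'_\nu\simeq\pi_\nu$ for all $\nu\notin S$.
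\end{thm}

The implication (1)$\Rightarrow$(2) of Theorem \ref{thm:conv} is Theorem \ref{thm:PSF}, and (2)$\Rightarrow$(3) is trivial. Assume (3). Taking $\tau=1$, Theorem \ref{thm:crit} shows that $\omega_\pi$ is trivial on $k^\times$. This settles the case $n=1$, so let $n\ge2$.

Let $S=\{\nu,\mu\}$ consist of two finite places. The compact group $\Fo_\nu^\times\times\Fo_\mu^\times$ embeds in $\CC_k$, so each of its characters extends to a unitary character of $\CC_k$. We can therefore choose such a character $\eta$ so that the parameters of $\pi\otimes\eta$ at $\nu$ and $\mu$ have no non-zero inertia invariants.

Let $\tau$ be as in Theorem \ref{thm:CPS}; after a shift of $s$ we may take it to be unitary. The representation $\pi\boxtimes(\tau\otimes\eta)$ has the Poisson property. Its local $L$-factors at $S$, and those of its contragredient, are equal to $1$. So $a_\nu$ and $b_\mu$ vanish at every $\xi=|\cdot|^{s_0}$. By Theorem \ref{thm:crit}, the function $L(s,(\pi\otimes\eta)\times\tau)$ is entire, is bounded in vertical strips, and satisfies the functional equation. The same then holds for the dual $L$-function. Apply Theorem \ref{thm:CPS} to $\pi\otimes\eta$ and twist back. We obtain an automorphic $\pi'$ that agrees with $\pi$ outside $S$.

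Repeat this with a pair of places disjoint from $S$, to obtain an automorphic $\pi''$. Since $\pi'$ and $\pi''$ agree almost everywhere, they have the same cuspidal support $\{\pi_i\}$. Each local component of $\pi$ is a local component of $\pi'$ or of $\pi''$. Hence it is a subquotient of the corresponding component of $\Ind(\otimes_i\pi_i)$, and it is the spherical one at almost all places. By Langlands' description recalled in Section \ref{sec-aut}, $\pi$ is automorphic.\qed

\subsection{Satake parameters}

For Part (3) of Theorem \ref{thm:func} we need temperedness. The classical positivity argument of \cite{L70} assumes that the relevant $L$-functions are holomorphic for $\Re(s)>1$. Automorphy of the transfers does not give this directly, since their cuspidal supports are not known to be unitary. We use \eqref{eq:two} in its place.

Let $T$ be the set of finite places at which $\sigma$ is unramified, and let $c_\nu$ be the Satake class at $\nu\in T$. For a representation $V$ of $G^\vee(\BC)$, let $q_\nu^{\theta_\nu(V)}$ be the spectral radius of $c_\nu$ on $V$. Since $\sigma_\nu$ is unitary, the eigenvalues of $c_\nu$ on $V^\vee$ are the complex conjugates of those on $V$.

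\begin{prp}\label{prp:pure}
If $\pi(\sigma,\rho)$ has the Poisson property for every $\rho$, then for every $V$ the number $\theta_\nu(V)$ is independent of $\nu\in T$.
\end{prp}

\begin{proof}
We may assume that $V$ is irreducible. The function
\[
D(s)=\prod_{\nu\in T}L(s,\sigma_\nu,V\otimes V^\vee)=\exp\sum_{\nu\in T}\sum_{j\ge1}\frac{|\tr(c_\nu^j\mid V)|^2}{j\,q_\nu^{js}}
\]
is a Dirichlet series with non-negative coefficients, and so is each of its factors. Its abscissa of convergence $s_0$ therefore satisfies $s_0\ge2\theta_\nu(V)$ for all $\nu\in T$. By Theorem \ref{thm:crit}, $D$ is meromorphic, and by Landau's theorem it has a pole at $s_0$. Local factors have no zeros, so $p(\xi)>0$ for $\pi(\sigma,V\otimes V^\vee)$ and $\xi=|\cdot|^{s_0}$.

Let $\mu\in T$. If $b_\mu(\xi)=0$, then by \eqref{eq:two} infinitely many factors of $D$ have a pole at $s_0$. All factors are at least $1$ for real $s>s_0$, so this contradicts the meromorphy of $D$. Thus $b_\mu(\xi)>0$, which forces $s_0-1\le2\theta_\mu(V)$. We conclude that
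\[
\theta_\nu(V)\le\theta_\mu(V)+\tfrac12\qquad(\nu,\mu\in T).
\]
Multiplying the highest weight of $V$ by $\ell$ multiplies each $\theta_\nu(V)$ by $\ell$. Letting $\ell\to\infty$ gives $\theta_\nu(V)\le\theta_\mu(V)$.
\end{proof}

\begin{prp}\label{prp:Ram}
Let $\sigma$ be a unitary cuspidal representation of $\GL_n(\BA)$. If $\pi(\sigma,\rho)$ is automorphic for every $\rho$, then $\sigma_\nu$ is tempered for all $\nu\in T$.
\end{prp}

\begin{proof}
By Theorem \ref{thm:PSF} and Proposition \ref{prp:pure}, we may write $\theta(V)$ for $\theta_\nu(V)$. Taking for $V$ the exterior powers of $\std$, we see that the eigenvalues of $c_\nu$ have absolute values $q_\nu^{e_1},\dots,q_\nu^{e_n}$, with $e_1\ge\dots\ge e_n$ independent of $\nu$. The $e_i$ have sum zero. Suppose that $e:=e_1>0$, and let $r<n$ be defined by $e_1=\dots=e_r>e_{r+1}$. Put
\[
V_1=\wedge^r\otimes(\wedge^r)^\vee,\qquad V_2=\wedge^{r-1}\otimes(\wedge^r)^\vee,\qquad \std\otimes V_2=V_1\oplus V_3.
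\]
Then $\theta(V_2)=(2r-1)e$, and $\theta(V_3)\le2re$ if $V_3\ne0$. Let $s_1=1+2re$, and let $S$ be a large finite set of places.

On $V_1$, the class $c_\nu$ has the eigenvalue $q_\nu^{2re}$ once. All its other eigenvalues have absolute value at most $q_\nu^{2re-(e_r-e_{r+1})}$. So $L^S(s,\sigma,V_1)$ is $\zeta_k^S(s-2re)$ times an Euler product that converges absolutely near $s_1$. In particular it has a pole at $s_1$.

For any $V$, write the cuspidal support of $\pi(\sigma,V)$ as $\{\tau_i\otimes|\cdot|^{-t_i}\}$, with $\tau_i$ unitary and $t_i$ real. The Satake classes of $\tau_i$ have determinant of absolute value $1$, so $t_i\le\theta(V)$. The function $L^S(s,\tau_i)$ has no zero in $\Re(s)\ge1$ (\cite{JS76}, \cite{JS81}). Taking $V=V_3$, we see that $L^S(s,\sigma,V_3)$ does not vanish at $s_1$. Hence $L^S(s,\sigma,\std\otimes V_2)$ has a pole at $s_1$.

On the other hand, taking $V=V_2$ gives $L^S(s,\sigma,\std\otimes V_2)=\prod_iL^S(s-t_i,\sigma\times\tau_i)$. By \cite{JS81}, this converges absolutely for $\Re(s)>1+(2r-1)e$, and in particular at $s_1$. This contradiction shows that all $e_i$ are zero.
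\end{proof}

\subsection{Proof of Theorem \ref{thm:func}}

We have $\pi(\sigma\otimes\tau,\rho\otimes\std)=\pi(\sigma,\rho)\boxtimes\tau$. So Part (1) follows from Theorem \ref{thm:conv}. Part (2) follows from Theorem \ref{thm:PSF} and Proposition \ref{prp:E}.

In Part (3), the conjecture implies functoriality by Part (1). Conversely, assume functoriality for products of general linear groups. By Proposition \ref{prp:Ram}, each factor of $\sigma$ is tempered at its unramified finite places. Then $\pi(\sigma,\rho)$ is automorphic and is tempered at almost all places, so Part (2) applies.\qed

\section{$(\sigma,\rho)$-Poisson Summation Formulae for Classical Groups}\label{sec-cl}

We now prove Part (4) of Theorem \ref{thm:cases}. By Proposition \ref{prp:E}, it suffices to show that $\pi(\sigma,\std)$ has the strong Poisson property.

\subsection{The doubling method}

Let $W$ be the split symplectic or quadratic space defining $G$, and let $N=\dim W$. Since $\SO_2$ is a torus, we may assume $N\ge3$ in the orthogonal case. In that case we replace $\sigma$ by a cuspidal representation of the full orthogonal group whose restriction contains it. This does not change the local factors (\cite{LR05}). The factors of $\sigma$ and of $\wt\sigma$ also agree.

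Let $H$ be the isometry group of $W\oplus(-W)$, and $P=MU$ the Siegel parabolic subgroup stabilizing the diagonal. Let $I(s,\chi)$ be the representation obtained by normalized induction from the character $\chi(\det)|\det|^s$ of $P$. Fix $w\in H(k)$ such that $PwU$ is open. It is dense in the symplectic case.

The group $U$ is the additive group of symmetric (if $W$ is symplectic) or alternating (if $W$ is quadratic) $N\times N$ matrices. Its characters $\psi_\beta$ are indexed by matrices $\beta$ of the same type. Call $\beta$ \emph{regular} if its rank is as large as possible, namely $N$ for $N$ even and $N-1$ for $N$ odd. In the symplectic case, let $\chi_\beta$ be the quadratic character attached to $(-1)^{N/2}\det\beta$, for regular $\beta$.

For a section $f$ of $I_\nu(s,\chi)$ and a coefficient $\varphi$ of $\sigma_\nu$, let $Z_\nu(s,f,\varphi)$ be the local doubling integral, and put
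\[
Z_\nu^*(s,f,\varphi)=Z_\nu(s,f,\varphi)/L(s+\tfrac12,\sigma_\nu\times\chi_\nu).
\]
Let $M_\nu^\dagger(s,\chi)\colon I_\nu(s,\chi)\to I_\nu(-s,\chi^{-1})$ be the intertwining operator with the normalization of \cite{LR05} and \cite{Y14}. We use the following known results, in which $\chi\in\FX$.

\begin{enumerate}
\item[(D1)] (\cite[Sections 3--5]{Y14}.) There is a class of meromorphic sections, called good, that contains the holomorphic sections and is preserved by $M_\nu^\dagger$. Good sections are holomorphic for $\Re(s)\ge0$. For good $f$, the function $Z_\nu^*(s,f,\varphi)$ is entire, and $Z_\nu^*(-s,M_\nu^\dagger f,\varphi)$ is $Z_\nu^*(s,f,\varphi)$ times an entire function without zeros. At any given point, some $Z_\nu^*$ with $f$ good is non-zero, and some $Z_\nu$ with $f$ holomorphic has no zero.

\item[(D2)] (\cite{LR05}, \cite[Section 3]{Y14}.) In the symplectic case, for regular $\beta$, the Jacquet integral $\ell_\beta(f)=\int_{U(k_\nu)}f(wu)\psi_\beta(u)^{-1}\ud u$ continues to an entire family of continuous functionals. Up to an entire factor without zeros,
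\[
\ell_\beta\circ M_\nu^\dagger(s,\chi)=\gamma(s+\tfrac12,\chi_\nu\chi_\beta,\psi_\nu)\,\ell_\beta.
\]

\item[(D3)] (\cite{GPSR87}, \cite{KR90}, \cite[Section 9]{Y14}.) Let $E(s,f)$ be the Siegel Eisenstein series on $H(\BA)$. For factorizable data, unramified outside a large finite set $S$, its doubling integral against a pair of cusp forms in $\sigma$ and $\wt\sigma$ equals
\begin{equation}\label{eq:basic}
\frac{L(s+\frac12,\sigma\times\chi)}{d^S(s,\chi)}\prod_{\nu\in S}Z_\nu^*(s,f_\nu,\varphi_\nu).
\end{equation}
Here $d^S(s,\chi)$ is a product of partial Hecke $L$-functions, holomorphic and non-zero for $\Re(s)>0$. The function $L(s,\sigma\times\chi)$ is meromorphic and satisfies the standard functional equation. It has finitely many poles, all simple, and none on the line $\Re(s)=\frac12$. It has finite order, by \cite{GL06} applied to the Levi subgroup $\GL_1\times G$ of the next classical group of the same type.

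\item[(D4)] (\cite{KR94}, \cite[Section 6]{GQT14}.) At a point $s_0$ with $\Re(s_0)>0$, the series $E(s,f)$ has at most a simple pole for holomorphic $f$. The residue is an intertwining map $R$ from $I(s_0,\chi)$ to the automorphic forms on $H(\BA)$. For regular $\beta$, the $\psi_\beta$-Fourier coefficient of $R(f)$ vanishes, unless $W$ is symplectic, $s_0=\frac12$ and $\chi_\beta=\chi$.
\end{enumerate}

The last statement follows from the description of the image of $R$ as a direct sum of Siegel--Weil representations. These are attached to quadratic spaces of dimension $N+1-2s_0$ and character $\chi$ when $W$ is symplectic, and to symplectic spaces of dimension $N-1-2s_0$ when $W$ is quadratic. Such a representation supports only those $\beta$ that are represented by the space.

At an Archimedean place we extend $R$ and $M_\nu^\dagger$ continuously to smooth vectors, by the Casselman--Wallach theorem.

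\subsection{A vanishing property of the residue map}

Fix a place $\nu$, a character $\chi\in\FX$, and $s_0$ with $\Re(s_0)>0$. Call a Schwartz--Bruhat function $\eta$ on $U(k_\nu)$ \emph{regular} if
\[
\wh\eta(\beta)=\int_{U(k_\nu)}\eta(u)\psi_\beta(u)\ud u
\]
has compact support in the open set of regular $\beta$. For a vector $f$ in a smooth representation of $H(k_\nu)$ of moderate growth, put $\eta*f=\int\eta(u)\,u\cdot f\ud u$.

\begin{lem}\label{lem:gen}
The $H(k_\nu)$-translates of the vectors $\eta*f$, with $\eta$ regular and $f\in I_\nu(-s_0,\chi^{-1})$, span $I_\nu(-s_0,\chi^{-1})$ if $\nu$ is finite, and span a dense subspace if $\nu$ is Archimedean.
\end{lem}

\begin{proof}
Suppose not. By admissibility, these translates are annihilated by a non-zero vector $f'$ of the contragredient $I_\nu(s_0,\chi)$, and hence by all translates of $f'$. The regular functions are stable under $u\mapsto u^{-1}$, so $\eta*f'=0$ for all regular $\eta$. Evaluating at $w$ gives
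\begin{equation}\label{eq:orth}
\int_{U(k_\nu)}\eta(u)f'(wu)\ud u=0.
\end{equation}

Let $m(u)$ be the Levi component of $wu$ in an Iwasawa decomposition. Then
\[
|f'(wu)|\ll|\det m(u)|^{\Re(s_0)}\,\delta_P(m(u))^{1/2}.
\]
The function $|\det m(u)|$ is bounded, and $\delta_P(m(u))$ is integrable over $U(k_\nu)$. Since $\Re(s_0)>0$, the function $u\mapsto f'(wu)$ is square-integrable. The non-regular $\beta$ form a set of measure zero, so by Plancherel's theorem the regular $\eta$ are dense in $L^2(U(k_\nu))$. By \eqref{eq:orth} and continuity, $f'(w)=0$. The same holds for all translates of $f'$, so $f'=0$, a contradiction.
\end{proof}

By (D1), the operator $M_\nu^\dagger(s,\chi^{-1})$ is holomorphic at $s=-s_0$. Denote its value by
\[
M_0\colon I_\nu(-s_0,\chi^{-1})\longrightarrow I_\nu(s_0,\chi).
\]

\begin{prp}\label{prp:kill}
We have $R(M_0f\otimes f^\nu)=0$ for every $f\in I_\nu(-s_0,\chi^{-1})$ and every $f^\nu\in\otimes_{\mu\ne\nu}I_\mu(s_0,\chi)$.
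\end{prp}

\begin{proof}
Fix $f^\nu$ and put $A(f)=R(M_0f\otimes f^\nu)$. The map $A$ is $H(k_\nu)$-equivariant and continuous. By Lemma \ref{lem:gen}, it suffices to prove that $A(\eta*f)=0$ for regular $\eta$. In the symplectic case $\chi_\beta$ is locally constant on the regular set. After decomposing $\eta$, we may assume that $\chi_\beta$ is constant on the support of $\wh\eta$.

Suppose first that $W$ is symplectic, $s_0=\frac12$, and $\chi_\beta=\chi_\nu$ on this support. Since $\gamma(0,1,\psi_\nu)=0$, (D2) gives $\ell_\beta(M_0f)=0$ on the support of $\wh\eta$. For $f'\in I_\nu(s,\chi)$ and $u\in U(k_\nu)$ we have
\[
(\eta*f')(wu)=\int\wh\eta(\beta)\psi_\beta(u)\ell_\beta(f')\ud\beta.
\]
This is Fourier inversion for $\Re(s)$ large, and holds for all $s$ by analytic continuation. Hence $\eta*M_0f$ vanishes on the dense set $PwU$. So $M_0(\eta*f)=0$, and $A(\eta*f)=0$.

In all other cases, (D4) shows that the Fourier coefficient $A(f)_\beta$ vanishes for every $k$-rational $\beta$ in the support of $\wh\eta$. If $h\in H(\BA)$ has trivial component at $\nu$, then $h$ commutes with $U(k_\nu)$. The Fourier expansion along $U$ therefore gives
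\[
A(\eta*f)(h)=\sum_\beta\wh\eta(\beta)\,A(f)_\beta(h)=0.
\]
The function $A(\eta*f)$ is continuous and left $H(k)$-invariant, and $H(k)$ is dense in $H(k_\nu)$. Hence it vanishes on all of $H(\BA)$.
\end{proof}

\subsection{Proof of Part (4) of Theorem \ref{thm:cases}}

By (D3), the representation $\pi(\sigma,\std)$ is analytic, $p(\xi)\le1$ for all $\xi$, and $p(\xi)\le0$ if $\Re(\xi)=\frac12$. By the functional equation, it suffices to prove \eqref{eq:one} for $\Re(\xi)>\frac12$. So suppose that $L(s+\frac12,\sigma\times\chi)$ has a pole at $s_0$, with $\Re(s_0)>0$, and let $\nu$ be any place. We must show that $L(s+\frac12,\sigma_\nu\times\chi_\nu^{-1})$ has a pole at $-s_0$.

By (D1), choose a holomorphic section $f$ of $I_\nu(s,\chi^{-1})$ and a coefficient $\varphi_\nu$ such that $Z_\nu(s,f,\varphi_\nu)$ has no zero at $-s_0$. Then
\[
f_\nu(s)=M_\nu^\dagger(-s,\chi^{-1})f(-s)
\]
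is a good section of $I_\nu(s,\chi)$, and its value at $s_0$ lies in the image of $M_0$. Let $S$ be a large finite set containing $\nu$. At each other place $\mu\in S$, choose a good section and a coefficient with $Z_\mu^*(s_0,f_\mu,\varphi_\mu)\ne0$. All these sections are holomorphic at $s_0$.

By Proposition \ref{prp:kill}, the Eisenstein series of the resulting global section has no pole at $s_0$. So \eqref{eq:basic} has no pole there. Its first factor does have a pole, and therefore $Z_\nu^*(s_0,f_\nu,\varphi_\nu)=0$. By the local functional equation in (D1),
\[
Z_\nu^*(s,f,\varphi_\nu)=\frac{Z_\nu(s,f,\varphi_\nu)}{L(s+\frac12,\sigma_\nu\times\chi_\nu^{-1})}
\]
vanishes at $s=-s_0$. The numerator has no zero there, so the denominator has a pole. This proves the strong Poisson property, and completes the proof of Theorem \ref{thm:cases}.\qed

\end{document}
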